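# A short proof of the trichotomy for the Fisher–KPP equation at a river junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Lou, Peng and Zhou proved that a compactly supported population at a junction of two or three infinite river branches is washed out, persists at carrying capacity, or persists below it, according to the flow speeds. Their proof rests on a phase-plane classification of the steady states. We give a short proof, valid for any number of branches, from the maximum principle and elementary calculus. The main observation is that if a solution $v$ increases in time, then $v(t)+M\,(v(t+1)-v(t))$ is a supersolution for every $M\ge1$ and has the same limit as $v$. In a separate section we rederive the classification of steady states and correct one assertion in it.

## 1. The theorem

Let $G$ consist of finitely many half-lines $E_i=\{r\ge0\}$, called branches, glued at their endpoint $o$. Each branch has a cross-section $a_i>0$ and a flow speed $\beta_i>0$. It is either *upper* (the water flows towards $o$) or *lower*, and there is at least one branch of each kind. Put $b_i=-\beta_i$ on upper branches and $b_i=\beta_i$ on lower ones. Conservation of water reads

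$$\sum_i a_ib_i=0. \tag{1}$$

The density $u$ is continuous on $G$, with restrictions $u_i$ to the branches, and satisfies

$$\mathcal Nu:=u_t-u_{rr}+b_iu_r-u+u^2=0\ \text{ on each }E_i,\qquad \mathcal Ku:=\sum_i a_i\,\partial_ru_i(t,0)=0. \tag{2}$$

This is the model of [4], written in the coordinate $r=|x|$.

Call a branch *fast* if $\beta_i\ge2$ and *slow* otherwise. For a fast branch let $k_i=\frac12\big(\beta_i+\sqrt{\beta_i^2-4}\,\big)$. A *steady state* is a time-independent solution $q$ of (2) with $0<q\le1$.

**Theorem 1.** *Let $u$ solve (2) with a continuous, compactly supported initial datum $u_0\ge0$, $u_0\not\equiv0$. The following hold as $t\to\infty$.*

**(A)** *If all branches are fast, then $u\to0$ locally uniformly. Moreover, $\sup_{E_i}u\to0$ on every upper branch and $\sup_{E_i}u\to1$ on every lower branch.*

**(B)** *If all upper branches are slow, then $u\to1$ locally uniformly.*

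**(C)** *In all other cases $u\to p$ locally uniformly, where $p$ is a steady state with $0<p<1$ that does not depend on $u_0$. Every other steady state $q$ satisfies $q>p$ on $G$. On each fast upper branch, $p_i(r)\le e^{-k_ir}$.*

In (C), $p(o)$ is therefore the least junction value of a steady state, and $p$ is the only steady state with that value. This is how the limit is specified in [4], where $p(o)$ is called $\alpha_0$, $\alpha^*$ or $\alpha^{**}$. So Theorem 1 contains the whole trichotomy of [4, Theorems 1.2, 1.4 and 1.6], including the critical speeds $\beta_i=2$.

### Previous work

Du, Lou, Peng and Zhou [4] proved the trichotomy for two and three branches. They stated the extension to more branches without proof [4, Remark 1.8]. I know of no other proof of their theorem.

The difficulty is that in case (C) there is a continuum of steady states. In [4] these are classified case by case in the phase plane, their decay rates are computed, and a sweeping argument shows that the fastest-decaying one is unique. The solution is then trapped between two monotone solutions, whose limits agree by this uniqueness. The proof of (A) in [4] also uses the classification and the decay rates.

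The selection of the *minimal* steady state is known in other geometries.

- For Euclidean domains, Berestycki and Graham [3] show that it is an asymptotic lower bound.
- Rossi and Tough [7] obtain convergence to it from compactly supported data, under KPP-type conditions and a sign condition on the generalized principal eigenvalue.
- In the hyperbolic plane, Hu [5] obtains convergence to it, together with uniqueness of steady states under a decay bound.

None of these results is used below. The increasing solution in Step 2 is the classical device of Aronson and Weinberger [1].

### What is new

The contribution is the proof of Theorem 1, which treats all junctions at once.

- Both barriers for $u$ are built from *one* increasing solution, so their limits agree automatically. No uniqueness theorem, phase plane, tail asymptotics or spectral theory is needed.
- Washing out follows from one explicit Gaussian supersolution.

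The inequality behind the first point is just concavity of $u-u^2$. I claim no priority for it or for the general selection principle, and I have not compared my argument with the proof in [7].

Sections 2 and 3 contain the complete proof. Section 4 is not needed for it. That section recovers the stationary results [4, Theorems 1.1, 1.3 and 1.5], except for one assertion, which we show to be false.

## 2. Comparison and existence

This section is standard (see [2] for parabolic equations on networks) and is included for completeness.

Call a function $u$ on $[0,\infty)\times G$ *regular* if it is continuous and bounded on bounded time intervals, and if on each branch, for $t>0$, the derivative $u_r$ is continuous on $r\ge0$ and $u_t,u_{rr}$ are continuous on $r>0$. Solutions are understood to be regular. We write $u(t)$ for $u(t,\cdot)$.

We use the strong maximum principle and Hopf's lemma [6, Chapter 3] in the following form. Let $z\ge0$ satisfy $z_t-z_{rr}+bz_r-cz\ge0$ for $t,r>0$, with $c$ bounded on bounded time intervals. If $z(t_0,r_0)=0$ with $t_0,r_0>0$, then $z\equiv0$ for $t\le t_0$. If instead $z>0$ for $t,r>0$ and $z(t_0,0)=0$ with $t_0>0$, then $z_r(t_0,0)>0$.

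**Lemma 1.** *Let $u,w$ be regular, with $\mathcal Nu\le\mathcal Nw$, $\mathcal Ku=\mathcal Kw=0$ and $u(0)\le w(0)$. Then $u\le w$. If $u(0)\not\equiv w(0)$, then $u<w$ on $G$ for all $t>0$.*

*Proof.* Work on $[0,T]$. The difference $z=w-u$ satisfies $Lz:=z_t-z_{rr}+b_iz_r-cz\ge0$, where $c=1-u-w$ is bounded. For large $\lambda$, the function $h=e^{\lambda t}\cosh(r-1)$ has $Lh>0$ and $\mathcal Kh<0$.

For $\varepsilon>0$, the function $Z=z+\varepsilon h$ is positive at $t=0$ and for large $r$. At a first zero of $Z$ we would have $LZ\le0$ if the zero is not at $o$, and $\mathcal KZ\ge0$ if it is. Both are impossible. Hence $Z>0$, and letting $\varepsilon\to0$ gives $z\ge0$.

If $z(0)\not\equiv0$ on $E_j$, then $z>0$ inside $E_j$ for $t>0$. If $z(t,o)=0$ for some $t>0$, Hopf's lemma on $E_j$ would give $\mathcal Kz>0$. So $z(t,o)>0$, and the strong maximum principle gives $z>0$ on every branch. ∎

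The first part of the proof also gives the usual comparison principle on an interval or half-line, with the condition at $o$ replaced by $u\le w$ at the endpoints.

**Existence.** Put $\bar u=\sum a_iu_i/\sum a_i$. The junction conditions say that $\bar u$ satisfies the Neumann condition and each $u_i-\bar u$ the Dirichlet condition at $r=0$. So the heat semigroup $H_t$ of $G$ is given by even and odd reflection, and $\|H_tg\|_\infty+\sqrt t\,\|\partial_rH_tg\|_\infty\le C\|g\|_\infty$. For bounded continuous $u_0\ge0$, the map

$$u\mapsto H_tu_0+\int_0^tH_{t-s}\,(u-u^2-bu_r)(s)\,ds$$

is therefore a contraction on a ball for the norm $\sup_{0<t\le T}\big(\|u(t)\|_\infty+\sqrt t\,\|u_r(t)\|_\infty\big)$. Here $T>0$ depends on $u_0$ only through a bound on $\|u_0\|_\infty$. By interior regularity, the fixed point is a solution. Lemma 1 shows that it is unique and that $0\le u\le\max(1,\|u_0\|_\infty)$, so it is global.

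## 3. Proof of Theorem 1

By Lemma 1, $u>0$ on $G$ for $t>0$.

### Step 1. Washing out

Suppose all branches are fast, and define

$$\Gamma=\frac{C}{\sqrt{1+t}}\exp\Big(\frac{b_ir}2-\frac{r^2}{4(1+t)}\Big)\quad\text{on }E_i .$$

Then $\mathcal N\Gamma=(b_i^2/4-1)\Gamma+\Gamma^2\ge0$, and $\mathcal K\Gamma=0$ by (1). For large $C$ we have $u_0\le\Gamma(0)$, so $u\le\Gamma$. Thus $u\to0$ locally uniformly, and uniformly on the upper branches, where $b_i<0$.

On a lower branch, $\tilde u(t,y)=u_i(t,y+\beta_it)$ solves $\tilde u_t=\tilde u_{yy}+\tilde u-\tilde u^2$ for $y>0$. Fix $0<\omega<1$, and let $\eta$ solve $\eta'=\eta(1-\omega^2-\eta)$ with $\eta(1)>0$ small. On $0\le y\le\pi/\omega$, the function $\eta(t)\sin\omega y$ is a subsolution, because $\sin^2\omega y\le\sin\omega y$. It vanishes at the endpoints and lies below $\tilde u$ at $t=1$. Hence

$$\liminf_{t\to\infty}\,\sup_{E_i}u\ge\lim_{t\to\infty}\eta=1-\omega^2 .$$

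Let $\omega\to0$. Since $u$ lies below the supersolution $1+\|u_0\|_\infty e^{-t}$, this proves (A).

### Step 2. An increasing solution

From now on some branch $E_j$ is slow. Choose $\omega>0$ with $\delta:=1-b_j^2/4-\omega^2>0$. Let $\chi=e^{b_jr/2}\sin\omega r$ on $I=[0,\pi/\omega]\subset E_j$, and $\chi=0$ elsewhere. Take any $\varepsilon>0$ with $\varepsilon\chi\le\min(\delta,u(1))$, and let $v$ be the solution with $v(0)=\varepsilon\chi$. Then $0<v\le1$ for $t>0$.

On $I$ we have $\mathcal N(\varepsilon\chi)=\varepsilon\chi(\varepsilon\chi-\delta)\le0$. Comparison on $I$ gives $v(s)\ge v(0)$ for all $s\ge0$, so $v$ is nondecreasing in $t$ by Lemma 1. Since $v(1)>0$, we have $v(1)\not\equiv v(0)$, and Lemma 1 also gives

$$v(2)>v(1)\quad\text{everywhere on }G. \tag{3}$$

Let $p=\lim_{t\to\infty}v(t)$. To check that $p$ is a steady state, put $V_n=\int_n^{n+1}v\,dt$ for $n\ge1$. Then $V_n\to p$ and $\mathcal KV_n=0$. On each branch,

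$$V_n''-b_iV_n'=g_n:=v(n+1)-v(n)-\int_n^{n+1}(v-v^2)\,dt ,$$

where $|g_n|\le1$ and $g_n\to p^2-p$ pointwise. Integrating twice gives

$$V_n(r)=(1-b_ir)V_n(0)+rV_n'(0)+\int_0^r\big(b_iV_n(s)+(r-s)g_n(s)\big)\,ds .$$

By dominated convergence, $V_n'(0)$ converges and $p$ satisfies the limiting identity. Hence $p_i$ is $C^2$, solves $p_i''-b_ip_i'=p_i^2-p_i$, and has $p_i'(0)=\lim V_n'(0)$. So $p$ is a steady state. By Dini's theorem, $v(t)\to p$ locally uniformly.

### Step 3. Extrapolation

By (3) and the compact support of $u_0$, there is $M\ge1$ with $u_0\le M\,(v(2)-v(1))$. Put

$$w(t)=v(t+1)+M\big(v(t+2)-v(t+1)\big).$$

This is an affine combination of two solutions. So $\mathcal Kw=0$, and only the quadratic term contributes to $\mathcal Nw$:

$$\mathcal Nw=w^2-(1-M)\,v(t+1)^2-M\,v(t+2)^2=M(M-1)\big(v(t+2)-v(t+1)\big)^2\ge0 .$$

Since $v(0)\le u(1)$ and $u_0\le w(0)$, Lemma 1 gives

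$$v(t-1)\ \le\ u(t)\ \le\ v(t+1)+M\big(v(t+2)-v(t+1)\big)\qquad(t\ge1).$$

Both bounds tend to $p$ locally uniformly. **Hence $u(t)\to p$ locally uniformly.**

In particular $p=\lim u(t)$ does not depend on $\varepsilon$. Given a steady state $q$, we may therefore assume $\varepsilon\chi\le q$. Then $v\le q$, so $p\le q$. Thus $p$ is the smallest steady state, and so it does not depend on $u_0$. By Lemma 1, $q>p$ everywhere unless $q\equiv p$. Taking $q\equiv1$ shows that either $p\equiv1$ or $p<1$ everywhere.

### Step 4. Deciding whether $p\equiv1$

Suppose $E_i$ is a fast upper branch. Since $k_i^2-\beta_ik_i+1=0$, we have $\mathcal N(e^{-k_ir})=e^{-2k_ir}>0$ on $E_i$. Also $v(0)=0$ on $E_i$ and $v(t,o)\le1$. Comparison on $E_i$ gives $v_i\le e^{-k_ir}$, hence $p_i\le e^{-k_ir}$. This proves (C).

For (B) we need one fact about the equation

$$\phi''-b\phi'+\phi(1-\phi)=0. \tag{4}$$

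**Lemma 2.** *Let $\phi:[0,\infty)\to(0,1)$ solve (4). Then either $\phi'>0$ on $[0,\infty)$ and $\phi\to1$, or else $\phi'<0$ eventually, $\phi\to0$ and $b\le-2$.*

*Proof.* The function $e^{-br}\phi'$ is strictly decreasing. So $\phi'$ is either always positive or eventually negative, and $\phi$ has a limit $\ell$. If $0<\ell<1$, then $(\phi'-b\phi)'\to-\ell(1-\ell)$ forces $\phi'\to-\infty$, which is absurd. Hence $\ell=1$ in the first case and $\ell=0$ in the second.

Consider the second case. If $b\ge0$, then $\phi$ is eventually decreasing and concave, which contradicts $\phi>0$. If $|b|<2$, use $y=e^{-br/2}\phi$, which satisfies

$$y''=(b^2/4-1+\phi)\,y. \tag{5}$$

Then $y''\le-cy$ on some $[R,\infty)$, with $c>0$. A positive concave function on a half-line is nondecreasing, so $y''\le-cy(R)<0$ there. This again contradicts positivity. ∎

If all upper branches are slow, then $b_i>-2$ for every $i$. If $p<1$, Lemma 2 would give $p_i'(0)>0$ for every $i$, contradicting $\mathcal Kp=0$. So $p\equiv1$. This proves (B) and completes the proof of Theorem 1. ∎

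## 4. Complement: all steady states

Let $F$ be the set of fast upper branches. The *type* of a steady state $q\not\equiv1$ is the set $J$ of branches on which $q\to0$. Such a state has $q<1$ by Lemma 1. By Lemma 2 and $\mathcal Kq=0$, its type is a nonempty subset of $F$, and $q_i'>0$, $q_i\to1$ for every $i\notin J$.

On a branch in $F$, with $\beta=\beta_i$ and $k=k_i$, call a solution $\phi$ of (4)

- *steep* if $\phi\sim ce^{-kr}$;
- *flat* if $\phi\sim ce^{-r/k}$ (when $\beta>2$) or $\phi\sim cre^{-r}$ (when $\beta=2$).

Here $c>0$ and $r\to\infty$. For such a solution, "decreasing" means $\phi'<0$ on $[0,\infty)$. This is equivalent to $\phi'(0)<0$, since $e^{-br}\phi'$ decreases.

**Theorem 2.** *For each nonempty $J\subset F$ there is $\alpha_J\in[0,1)$ such that the steady states of type $J$ with $q(o)=\alpha\in(0,1)$ are as follows.*

1. *If $\alpha<\alpha_J$, there are none.*
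2. *If $\alpha=\alpha_J$, there is exactly one. It is decreasing and steep on every branch of $J$.*
3. *If $\alpha>\alpha_J$, they form a $(|J|-1)$-parameter family, which is a single state if $|J|=1$. Each is flat on some branch of $J$. Those that are decreasing and flat on all of $J$ form a nonempty open subfamily.*

*Moreover, $\alpha_J>\alpha_F$ for $J\ne F$. In case (A), $\alpha_F=0$. In case (C), $p$ has type $F$ and $p(o)=\alpha_F$.*

For two positive solutions $\phi,\psi$ of (4), the Wronskian $W=e^{-br}(\phi\psi'-\phi'\psi)$ satisfies

$$W'=e^{-br}\phi\psi(\psi-\phi),\qquad(\psi/\phi)'=e^{br}W/\phi^2 .$$

These identities give the following rule.

**(W)** *If $\psi(0)\ge\phi(0)$ and $W(0)\ge0$, not both with equality, then $W$ and $\psi/\phi$ increase strictly for as long as both solutions stay positive.*

Indeed, $W>0$ and $\psi>\phi$ for small $r>0$, and each of these inequalities preserves the other.

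**Lemma 3.** *Let $0<\alpha<1$.*

*(a) Equation (4) has exactly one solution $P_\alpha:[0,\infty)\to(0,1)$ with $P_\alpha(0)=\alpha$ and $P_\alpha\to1$. The function $m^+(\alpha)=P_\alpha'(0)/\alpha$ is positive, continuous and strictly decreasing, with $m^+(1-)=0$. If $b\ge2$, then $m^+<b/2$. If $b<0$, then $m^+(0+)=\infty$.*

*(b) Let $b=-\beta\le-2$. There is a bounded, continuous, strictly decreasing function $m^-(\alpha)<b/2$ with the following property. The solution with $\phi(0)=\alpha$ and $\phi'(0)=m\alpha$ stays in $(0,1)$ and tends to $0$ if and only if $m^-\le m<m^+$. It is steep if $m=m^-$ and flat if $m^-<m<m^+$.*

*Proof.* (a) The equilibrium $(\phi,\phi')=(1,0)$ is a saddle, so its stable manifold gives a solution $P$ that increases to $1$. Continue $P$ backwards. While $P>0$, the function $e^{-br}P'$ stays positive. As in Lemma 2, $P$ cannot have a limit in $(0,1)$ at $-\infty$. So $P$ takes every value in $(0,1)$, and its translates give the $P_\alpha$. Positivity and continuity of $m^+$, and $m^+(1-)=0$, follow.

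Two solutions tending to $1$ cannot satisfy the hypothesis of (W), since their ratio tends to $1$. This gives both uniqueness and the strict monotonicity of $m^+$.

If $b\ge2$, then $e^{-br/2}P_\alpha$ is positive, convex by (5), and tends to $0$. Its slope at $0$ is therefore negative, that is, $m^+<b/2$. If $b<0$, then $P$ is concave. So $\alpha m^+(\alpha)$ increases as $\alpha\downarrow0$, and $m^+(0+)=\infty$.

(b) We have $\beta=k+1/k$ with $k\ge1$. Define $c_1=1$ and

$$(n-1)(nk^2-1)\,c_n=\sum_{j=1}^{n-1}c_jc_{n-j}\qquad(n\ge2).$$

By induction $0<c_n\le1$. Hence $S(z)=\sum c_nz^n$ converges for $|z|<1$ and maps some interval $(0,z_1)$, with $z_1<1$, increasingly onto $(0,1)$.

Take $z$ with $S(z)=\alpha$. By the recursion, $Q(r)=S(ze^{-kr})$ solves (4), and it is steep. Put

$$m^-(\alpha)=Q'(0)/\alpha=-k\,zS'(z)/S(z)<-k\le b/2 .$$

This function is bounded and continuous. It is strictly decreasing because $\log S(e^s)$ is strictly convex in $s$, by the Cauchy–Schwarz inequality.

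Now let $\phi(0)=\alpha$ and $\phi'(0)=m\alpha$, and put $W=e^{\beta r}(Q\phi'-Q'\phi)$. Then

$$\phi(r)=Q(r)\Big(1+\int_0^r\frac{e^{-\beta s}}{Q(s)^2}\,W(s)\,ds\Big),\qquad \frac{e^{-\beta s}}{Q(s)^2}\sim z^{-2}e^{(k-1/k)s}. \tag{6}$$

If $m<m^-$, rule (W) gives $W\le W(0)<0$ while $\phi>0$, so $\phi$ reaches $0$ by (6). If $m>m^+$, then $\phi/P_\alpha$ increases from $1$, so $\phi$ leaves $(0,1)$.

If $m^-<m<m^+$, rule (W) gives $Q<\phi<P_\alpha$ for $r>0$, and $W$ is positive and increasing. By (a) and Lemma 2, $\phi\to0$. Since $Q'/Q<\phi'/\phi<0$ for large $r$, also $\phi'\to0$. The equilibrium $(0,0)$ is linearly stable, so $\phi$ decays exponentially. By (6), $\phi\le C(1+r)e^{-r/k}W$, whence

$$W'\le e^{\beta r}Q\phi^2\le C'(1+r)\,\phi\,W .$$

So $W$ has a finite positive limit, and (6) shows that $\phi$ is flat. ∎

*Proof of Theorem 2.* By Lemma 3, the steady states in question correspond to the solutions $(m_i)$ of

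$$\sum_ia_im_i=0,\qquad m_i^-\le m_i<m_i^+\ \ (i\in J),\qquad m_i=m_i^+\ \ (i\notin J). \tag{7}$$

The function

$$\sigma_J(\alpha)=\sum_{i\in J}a_im_i^-(\alpha)+\sum_{i\notin J}a_im_i^+(\alpha)$$

is continuous, strictly decreasing, and negative near $\alpha=1$. Let $\alpha_J=\inf\{\alpha:\sigma_J(\alpha)<0\}$.

If $\sigma_J(\alpha)>0$, then (7) has no solution. If $\sigma_J(\alpha)=0$, its only solution has $m_i=m_i^-$ on $J$. If $\sigma_J(\alpha)<0$, then $\sum a_im_i$ is negative when $m_i=m_i^-$ on $J$. It is positive when $m_i=0$ on $J$, because there is a lower branch. So the hyperplane in (7) misses the corner $(m_i^-)_{i\in J}$ and meets the open box $\prod_{i\in J}(m_i^-,0)$. This proves statements 1–3.

If $J\ne F$, some upper branch lies outside $J$, so $\sigma_J(0+)=\infty$ and $\alpha_J>0$. Since $\sigma_F<\sigma_J$, it follows that $\alpha_F<\alpha_J$.

In case (A), Lemma 3 and (1) give $\sigma_F<\frac12\sum a_ib_i=0$, so $\alpha_F=0$. In case (C), Theorem 1 shows that $p$ has type $F$ and the least junction value, so $p(o)=\alpha_F$. ∎

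### Comparison with the stationary results of [4]

Theorems 1.1, 1.5, 1.3(I) and 1.3(IV) of [4] are the cases $|F|\le1$. Parts (II) and (III) of Theorem 1.3 are the case $F=\{U_1,U_2\}$. The thresholds $\alpha_0,\alpha^*,\alpha^{**}$ equal $\alpha_F$, and $\hat\alpha_i,\hat\alpha_i^*$ equal $\alpha_{\{U_{3-i}\}}$.

One assertion there needs correction. Parts (II)c and (III)c of [4, Theorem 1.3] say that every steady state $q\not\equiv1$ has one of two forms, both monotone on each branch. For a counterexample, take $\alpha\in(\alpha_{\{U_2\}},1)$. The state of type $\{U_2\}$ has $m_{U_1}=m_{U_1}^+$ and $m_{U_2}^-<m_{U_2}<0$. Lower $m_{U_1}$ slightly and raise $m_{U_2}$ so that $\sum a_im_i$ stays zero. The resulting steady state has $0<m_{U_1}<m_{U_1}^+$, so on $U_1$ it first rises and then falls to $0$. These additional states do not affect the trichotomy.
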